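\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Km}{\mathrm{Km}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Replacing curves in Nikulin configurations]{Optimal replacement of curves in Nikulin configurations on arbitrary Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sixteen disjoint smooth rational curves on a projective K3 surface form a Nikulin configuration, and they present it as the Kummer surface of an Abelian surface. Let $B$ and $B'$ be complex Abelian surfaces, of any Picard number, with isomorphic Kummer surfaces. We determine how many of the sixteen curves must be replaced to pass from $B$ to $B'$. This number is always $0$, $1$, $2$ or $6$. It is at most $2$ exactly when there is an isogeny of odd degree compatible with the transcendental lattices. In the remaining case we give a closed formula for six curves which lead to the dual of $B$. We also prove that the two rational curves exchanged in the construction of Roulleau and Sarti meet transversally when $B$ is general.
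\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface. A \emph{Nikulin configuration} on $X$ is a set $\cC=\{A_1,\dots,A_{16}\}$ of disjoint $(-2)$-curves. By \cite{Nik}, the double cover of $X$ branched along these curves is the blow-up of an Abelian surface $B$ at its $2$-torsion points, so that $X=\Km(B)$. We call $B$ the Abelian surface of $\cC$. Its isomorphism class is a \emph{Kummer structure} on $X$.

Roulleau and Sarti \cite{RS1} found that changing a single curve can change the Kummer structure. Suppose that $\NS(B)=\ZZ M$ with $M^2=k(k+1)$, and let $L$ be the class induced on $X$ by the polarization $M$. They show that $2L-(2k+1)A_1$ is the class of a $(-2)$-curve $A_1'$, and that for $k\geq2$ the Abelian surface of $\{A_1',A_2,\dots,A_{16}\}$ is not $B$.

Now let $B$ be arbitrary, let $\cC$ be the natural configuration on $X=\Km(B)$, and let $B'$ be any Kummer structure on $X$. We put
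\[
d(B,B')=\min\#(\cC\setminus\cC'),
\]
where $\cC'$ runs over the Nikulin configurations on $X$ with Abelian surface $B'$. We write $\hat B$ for the dual of $B$, $\rho(B)$ for its Picard number and $T_B$ for its transcendental lattice. An isogeny $f:B\to B'$ will be called \emph{isometric} if its degree is a square $n^2$ and $f^*T_{B'}=nT_B$. We say that $B$ is \emph{doubly even} if $4$ divides $x^2$ for every $x\in\NS(B)$.

\begin{thm}\label{main}
For all Abelian surfaces $B,B'$ with $\Km(B)\simeq\Km(B')$ one has
\[
d(B,B')\in\{0,1,2,6\},
\]
and each of these values occurs. More precisely:

a) If there is an isometric isogeny $B\to B'$ of odd degree, then any fourteen curves of $\cC$ belong to a Nikulin configuration with Abelian surface $B'$.

b) Otherwise $d(B,B')=6$. In this case $B$ is doubly even, and a) applies to $B$ and the dual of $B'$.

When $\rho(B)\neq2$, the word ``isometric'' can be omitted.
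\end{thm}

Up to duality, every Kummer structure on every Kummer surface is therefore reached by replacing at most two curves, which can be prescribed.

The comparison of Kummer structures began with a question of Shioda \cite[Question 5]{Sh1}. There is only one structure when $\rho(B)=4$ \cite{SM}, but Gritsenko and Hulek \cite{GH} observed that $\hat B$ gives a second one in general. Hosono, Lian, Oguiso and Yau \cite{HLOY} identified the Kummer structures with the Fourier--Mukai partners of $B$, and showed that their number is finite but unbounded. These arguments do not locate the curves. The closest work to ours is \cite{RS2}, which extends \cite{RS1} to the surfaces with $\NS(B)=\ZZ M$ for which the equation $\alpha^2-M^2\beta^2=1$ has a fundamental solution with $\beta$ even. Replacing one curve then gives a second Kummer structure, unless the negative Pell equation is solvable.

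The two curves in Theorem \ref{main} a) are obtained by strong approximation, and we have no closed formula for them. The six curves behind b), on the other hand, can be written down.

\begin{thm}\label{six}
Let $B$ be doubly even, let $M$ be an ample class of smallest square and let $L$ be the induced class on $X$. Choose $\e=\pm1$ and odd positive integers $m_i$ with
\[
M^2+2\e=m_1^2+\dots+m_6^2
\]
(this is always possible). Number the curves of $\cC$ as in Subsection \ref{sixcurves}. Then
\[
A_i'=\e A_i+m_i\Big(L-\sum_{j=1}^6m_jA_j\Big),\qquad 1\le i\le 6,
\]
are classes of $(-2)$-curves, and $\{A_1',\dots,A_6',A_7,\dots,A_{16}\}$ is a Nikulin configuration with Abelian surface $\hat B$.
\end{thm}

It remains to separate the values $1$ and $2$. For $\rho(B)=1$ this is the problem treated in \cite{RS2}. For $\rho(B)=2,3$ we give a necessary and sufficient condition in Theorem \ref{one}. Here is a special case, which covers the surfaces with arbitrarily many Kummer structures built in \cite[Section 3]{HLOY}.

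\begin{thm}\label{sqfree}
If $\NS(B)$ has rank $2$ and square-free discriminant, then any fifteen curves of $\cC$ can be completed so as to give any Kummer structure on $X$.
\end{thm}

Finally we return to the original curves $A_1,A_1'$. Their transversality is known for $k\leq2$, and is left open for larger $k$ in \cite[Section 4.1]{RS1}.

\begin{thm}\label{trans}
Let $k\geq1$ and let $\NS(B)=\ZZ M$ with $M^2=k(k+1)$. If $(B,M)$ lies outside a proper Zariski closed subset of its moduli space, then $A_1$ and $A_1'$ meet transversally, in $4k+2$ points.
\end{thm}

In Section \ref{s2} we show that two configurations with eleven common curves are related by an isometric isogeny of odd degree. We use Shioda's passage from $H^2$ to $H^1$ \cite{Sh2}, which was extended to isogenies by Li and Zou \cite{LZ}.

Section \ref{s3} deals with the replacement of one or two curves. It combines spinor norms, used as in Miranda and Morrison \cite{MM}, with a wall-crossing argument of the kind found in \cite{Bor}.

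Section \ref{s4} contains the proof of Theorem \ref{six} and completes that of Theorem \ref{main}. In Section \ref{s5} we prove Theorem \ref{trans} by specializing to a product of elliptic curves. Kummer surfaces of products are also used for a transversality problem in \cite{UU}.

\section{Nikulin configurations and isogenies of odd degree}\label{s2}

\subsection{The cohomology lattice of a Kummer surface}

From now on the curves of $\cC$ are denoted by $A_p$, $p\in B[2]$. Let
\[
H=H^2(B,\ZZ)=\wedge^2H^1(B,\ZZ)\simeq U^{\oplus3},\qquad \Lambda=H^2(X,\ZZ).
\]
The quotient map induces a morphism of Hodge structures $\pi:H\to\Lambda$ with $\pi(x)\pi(y)=2xy$. Its image is $\cC^\perp$, and $\pi(T_B)=T_X$. The same objects for $B'$ are written $H',\Lambda',\pi'$. For a prime $\ell$, a subscript $\ell$ on a lattice means $\otimes\ZZ_\ell$. A \emph{root} is a class of square $-2$ in $\NS(X)$, and $s_u$ is the reflection in $u$.

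An element of $H/2H$ is an alternating form on $B[2]$. We call $S\subset B[2]$ a \emph{quadric of class} $y\in H$ if its indicator function $B[2]\to\FF_2$ is a polynomial of degree at most $2$ whose polar form is $y$ modulo $2$.

\begin{lem}\label{lattice}
a) The lattice $\Lambda$ consists of the classes $\frac12(\pi(y)-\sum n_pA_p)$, with $y\in H$ and $n_p\in\ZZ$, such that $\{p\mid n_p\text{ is odd}\}$ is a quadric of class $y$.

b) The symmetric difference of two quadrics is a quadric. A non-empty quadric has at least $4$ points, and those with $4$ points are the affine planes. If $y^2\equiv2\bmod4$, there is a quadric of class $y$ with $6$ points.

c) If $S,S'$ have classes $y,y'$, then $\#S\equiv y^2\bmod4$ and $\#(S\cap S')\equiv yy'\bmod2$.
\end{lem}

\begin{proof}
Let $(\lambda_i)$ be a basis of $H^1(B,\ZZ)$. By \cite{Nik} or \cite[Section 2.1]{GS}, the lattice $\Lambda$ is generated by the $A_p$, their half-sums over affine hyperplanes, and the classes $\frac12(\pi(\lambda_i\wedge\lambda_j)+\sum A_p)$, where the sum is over the plane $\lambda_i=\lambda_j=0$. This is a). Part b) lists standard properties of quadratic polynomials on $\FF_2^4$; the quadric with six points is $x_1x_2+x_3x_4=1$ in suitable coordinates. Part c) holds because $\Lambda$ is an even lattice.
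\end{proof}

\subsection{Admissible Hodge isometries}

We recall the Klein correspondence. Let $E$ be a vector space of dimension $4$ over any field. The maximal isotropic subspaces for the Pfaffian quadratic form on $\wedge^2E$ are of two \emph{kinds}: the spaces $\lambda\wedge E$ with $\lambda\ne0$, and the spaces $\wedge^2F$ with $F$ a hyperplane. An isometry $\wedge^2E'\to\wedge^2E$ either preserves the two kinds or exchanges them. In the first case we call it \emph{admissible}; it then has the form $c\wedge^2\!g$ for a scalar $c$ and a linear isomorphism $g$. Reflections exchange the kinds.

Over $\ZZ_{(2)}$ or $\ZZ_2$, a saturated isotropic submodule of rank $3$ has the same kind as its reduction. So an isometry over these rings is admissible if and only if it is admissible modulo $2$.

Poincar\'e duality gives a Hodge isometry $H^2(\hat B,\ZZ)\simeq H^2(B,\ZZ)$, see \cite{Sh2}. It is not admissible, since for $\mu\in E^\vee$ it sends $\mu\wedge E^\vee$ to $\wedge^2\ker\mu$.

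\begin{lem}\label{shioda}
Let $\phi:H'\otimes\ZZ_{(2)}\to H\otimes\ZZ_{(2)}$ be an admissible Hodge isometry. Then $\phi=\frac1nf^*$, where $n$ is an odd integer and $f:B\to B'$ is an isogeny of degree $n^2$. If $\phi(H')=H$, then $B\simeq B'$.
\end{lem}

\begin{proof}
Write $\phi=c\wedge^2\!g$, with $g:H^1(B',\ZZ)\to H^1(B,\ZZ)$ having elementary divisors $1=d_1,d_2,d_3,d_4$. The numbers $cd_id_j$, $i<j$, are $2$-adic units, so all the $d_i$ are odd. If $\phi(H')=H$, these numbers are $\pm1$ and all the $d_i$ equal $1$. Since $\wedge^2g$ respects $H^{2,0}=\wedge^2H^{1,0}$, the map $g$ respects $H^{1,0}$. It is thus induced by an isogeny $f$, of degree $d_1d_2d_3d_4=c^{-2}$. Take $n=c^{-1}$.
\end{proof}

We shall use Witt's theorem over a local ring \cite[\S4]{Kn}: over $\ZZ_{(2)}$ or $\ZZ_\ell$, an isometry between primitive submodules of an even unimodular lattice extends to the whole lattice. In particular a Hodge isometry $\psi:T_{B'}\to T_B$ extends to an isometry $H'\otimes\ZZ_{(2)}\to H\otimes\ZZ_{(2)}$, which is automatically a Hodge isometry. By Lemma \ref{shioda}, $\psi$ has an admissible extension if and only if it is the restriction of $\frac1nf^*$ for an isometric isogeny $f$ of odd degree $n^2$.

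\begin{lem}\label{kinds}
If $B$ is not doubly even, then $\psi$ has an admissible extension. If $B$ is doubly even, then $T_B/2T_B$ contains a maximal isotropic subspace $W$ of $H/2H$, and an extension of $\psi$ is admissible if and only if $W$ and $\psi^{-1}(W)$ are of the same kind.
\end{lem}

\begin{proof}
If $x\in\NS(B)$ satisfies $x^2\equiv2\bmod4$, then $s_x$ is defined over $\ZZ_{(2)}$, fixes $T_B$ and exchanges the kinds. This proves the first claim. If $B$ is doubly even, the image of $\NS(B)$ in $H/2H$ is isotropic for the form $x^2/2$. A maximal isotropic subspace $W$ containing this image lies in its orthogonal space, which is $T_B/2T_B$. Admissibility can be tested on $W$.
\end{proof}

\subsection{Configurations with eleven common curves}

Let $\cC,\cC'$ be Nikulin configurations on $X$, with Abelian surfaces $B,B'$. They define a Hodge isometry $\psi=\pi^{-1}\pi':T_{B'}\to T_B$.

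\begin{prop}\label{eleven}
If $\#(\cC\cap\cC')\geq11$, then $\psi$ has an admissible extension. In particular there is an isometric isogeny $B\to B'$ of odd degree.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{kinds} there are maximal isotropic subspaces $W\subset H/2H$ and $W'\subset H'/2H'$, of different kinds, with the same image in $\Lambda/2\Lambda$. Fix eleven common curves, and let $N$ be the number of sets of four of them whose sum lies in that image. View the eleven curves as a subset $R$ of $B[2]$. By Lemma \ref{lattice}, $N$ is the number of affine planes contained in $R$ whose class is in $W$.

Suppose that $W=\lambda\wedge E$, where $E=B[2]^\vee$. We are then counting the planes on which $\lambda$ is constant. The two level sets of $\lambda$ cut $R$ into parts of sizes $(8,3)$, $(7,4)$ or $(6,5)$. A subset of $\FF_2^3$ with $8,7,6,5$ points contains respectively $14,7,3,1$ planes, and a subset with $4$ points contains at most one. Hence
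\[
N\in\{4,7,8,14\}.
\]
Suppose that $W=\wedge^2F$, where $F$ is the annihilator of $q\in B[2]$. We are then counting the unions of two pairs $\{p,p+q\}$. The set $R$ contains $3$, $4$ or $5$ of these eight pairs. Hence
\[
N\in\{3,6,10\}.
\]
The same count applies to $B'$ and $W'$. So $N$ belongs to both lists, which is absurd.
\end{proof}

\begin{rem}
The quadrics with class in $W$ form a doubly even self-dual code of length $16$. The two kinds give the two classical codes $e_8\oplus e_8$ and $d_{16}^+$.
\end{rem}

\section{Nikulin configurations with fourteen or fifteen common curves}\label{s3}

Throughout this section, $I\subset B[2]$ has one or two elements and $R=\{A_p\mid p\notin I\}$.

\subsection{From Hodge isometries to isomorphisms}

\begin{lem}\label{weyl}
Let $R'$ be a set of disjoint $(-2)$-curves on a projective K3 surface $X'$. If a Hodge isometry $g:H^2(X',\ZZ)\to\Lambda$ maps $R'$ onto $R$, then some isomorphism $X'\to X$ maps $R'$ onto $R$.
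\end{lem}

\begin{proof}
For $h_0$ ample on $X$, the class $h=2h_0+\sum_{C\in R}(h_0C)C$ is nef and big, and the only curves orthogonal to it are those of $R$. Define $h'$ on $X'$ in the same way. After composing with $-\prod_{C\in R}s_C$ if needed, $g$ respects the positive cones. Among all such $g$, choose one for which the positive integer $h\cdot g(h')$ is smallest. We claim that $g(h')$ is nef.

Otherwise there is a $(-2)$-curve $\delta\notin R$ with $\delta\cdot g(h')<0<\delta h$. Its projection $\bar\delta$ to $R^\perp$ takes both signs on the positive cone, so
\[
\bar\delta^2=-2+\tfrac12\sum_{C\in R}(\delta C)^2<0 .
\]
Thus $\delta$ meets $j\le3$ curves $C_1,\dots,C_j$ of $R$, each of them once. The case $j=1$ is impossible, as it would give a non-empty quadric with at most $1+\#I\leq3$ points. For $j=0,2,3$ put respectively
\[
w=s_\delta,\qquad w=s_{\delta+C_1}s_{\delta+C_2},\qquad w=s_{2\delta+C_1+C_2+C_3}.
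\]
All the subscripts are roots. For $j=0,3$ we have $w=s_{\bar\delta}$, and for $j=2$ we have $w=s_{\bar\delta}s_{C_1-C_2}$. So $w$ permutes $R$, and
\[
h\cdot wg(h')=h\cdot g(h')-2\,\frac{(\delta h)(\delta\cdot g(h'))}{\bar\delta^2}<h\cdot g(h'),
\]
a contradiction. This proves the claim.

The roots orthogonal to $g(h')$ are the $\pm C$ with $C\in R$. For $m\gg0$, the class $mh'-\sum_{C'\in R'}C'$ and its image by $g$ are therefore both ample. We conclude by the Torelli theorem \cite[Chapter 7]{Huy}.
\end{proof}

\subsection{Replacing two curves}\label{two}

Let $f:B\to B'$ be an isometric isogeny of odd degree $n^2$, where the sign of $n$ is at our disposal, and put $\phi=\frac1nf^*$. Define a Hodge isometry
\[
\Phi:\Lambda'\otimes\QQ\to\Lambda\otimes\QQ,\qquad \pi'(y)\mapsto\pi(\phi(y)),\quad A'_{f(p)}\mapsto A_p ,
\]
where the $A'_q$ are the sixteen natural curves of $\Km(B')$. Since $f:B[2]\to B'[2]$ is bijective and $\phi\equiv f^*\bmod2$, Lemma \ref{lattice} gives $\Phi(\Lambda'_2)=\Lambda_2$.

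For $\ell$ odd we have $\Lambda_\ell=\pi(H_\ell)\oplus\bigoplus\ZZ_\ell A_p$. By Witt's theorem there is an isometry $g_\ell$ of $H\otimes\QQ_\ell$, trivial on $T_B$, with $g_\ell\phi(H'_\ell)=H_\ell$. We take $g_\ell=1$ for $\ell\nmid n$, including $\ell=2$. We let $g_\ell$ act on $\Lambda\otimes\QQ_\ell$ through $\pi$, fixing the $A_p$. Then
\begin{equation}\label{local}
g_\ell\Phi(\Lambda'_\ell)=\Lambda_\ell\quad\text{for every prime }\ell.
\end{equation}

Let $\nu$ be the spinor norm, with values modulo squares, normalized on $\Lambda$ by $\nu(s_u)=-u^2/2$. For $\ell$ odd, an isometry of a unimodular $\ZZ_\ell$-lattice has unit spinor norm \cite[\S92]{OM}. It follows that
\begin{equation}\label{unit}
n\,\nu(g_\ell)\text{ is the class of a unit, for every }\ell.
\end{equation}
Indeed, in a suitable basis of $H^1(B,\ZZ)$, the lattice $\phi(H')$ is the image of $H$ by $D=\frac1n\wedge^2\mathrm{diag}(d_1,\dots,d_4)$, where $d_1d_2d_3d_4=n^2$. The isometry $D$ acts on three orthogonal hyperbolic planes with eigenvalues $(d_1d_j/n)^{\pm1}$, $j=2,3,4$. Its spinor norm is thus $d_1^3d_2d_3d_4/n^3\equiv n$, and $g_\ell D$ preserves $H_\ell$.

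Let $V$ be the orthogonal complement of $R$ in $\NS(X)\otimes\QQ$. It is indefinite, of dimension $\rho(B)+\#I$, and we regard $g_\ell$ as an element of $O(V\otimes\QQ_\ell)$. Let $G_\ell\subset O(V\otimes\QQ_\ell)$ consist of the restrictions of those isometries of $\Lambda_\ell$ which are trivial on $T_X$ and permute $R$. It contains $s_u$ whenever $u\in(V\cap\Lambda)_\ell$ and $u^2/2$ is a unit.

\begin{prop}\label{approx}
Suppose that $\dim V\geq3$ and that $n\,\nu(g_\ell)\in\nu(G_\ell)$ for every prime $\ell$. Then $R$ is contained in a Nikulin configuration with Abelian surface $B'$.
\end{prop}

\begin{proof}
Choose $k_\ell\in G_\ell$ with $\nu(k_\ell g_\ell)=n$. For $p\in I$, the reflection $s_{A_p}$ lies in $G_\ell$ and has spinor norm $1$, so we may assume that $\det(k_\ell g_\ell)=1$.

We use two facts about an indefinite rational quadratic space of dimension at least $3$. First, every non-zero rational number is the spinor norm of a rotation \cite[101:8]{OM}. Second, the rational rotations of spinor norm $1$ are dense in the finite adelic ones (strong approximation, \cite[104:4]{OM}). Take $\gamma\in SO(V)$ with $\nu(\gamma)=n$, approximate the family $(k_\ell g_\ell\gamma^{-1})_\ell$, and multiply the result by $\gamma$. We get $g\in SO(V)$ such that, for all $\ell$, the isometry $g(k_\ell g_\ell)^{-1}$ extended by the identity on $V^\perp$ preserves $\Lambda_\ell$.

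Now extend $g$ by the identity on $T_X$, and on $R$ by a permutation which accompanies $k_2$. For $\ell$ odd this permutation is irrelevant, because $R$ spans an orthogonal summand of both $\Lambda_\ell$ and $\Phi(\Lambda'_\ell)$. By \eqref{local}, $g\Phi(\Lambda'_\ell)=\Lambda_\ell$ for all $\ell$. Thus $g\Phi$ is a Hodge isometry $\Lambda'\to\Lambda$ which maps a part of the natural configuration of $\Km(B')$ onto $R$, and Lemma \ref{weyl} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
Let $I=\{p,q\}$ and choose the sign of $n$ so that $n\equiv1\bmod4$. The reflection in $aA_p+bA_q$ has spinor norm $a^2+b^2$. This form represents every unit of $\ZZ_\ell$ for $\ell$ odd, and it represents $1$ and $5$. By \eqref{unit} and since $g_2=1$, the hypothesis of Proposition \ref{approx} holds.
\end{proof}

\subsection{Replacing one curve}

Suppose that $\rho(B)\in\{2,3\}$. Let $c$ be the greatest common divisor of the numbers $x^2$, $x\in\NS(B)$. The even Clifford algebra $\mathcal O$ of $(\NS(B),x^2/2)$ is a quadratic or quaternion order. Let $\Theta$ be the subgroup of $(\ZZ/8\ZZ)^\times=\ZZ_2^\times/\ZZ_2^{\times2}$ generated by the odd norms of elements of $\mathcal O$ and by the numbers $1-x^2$, $x\in\NS(B)$.

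\begin{thm}\label{one}
One has $d(B,B')\leq1$ if and only if there are an odd integer $n$ and an isometric isogeny $B\to B'$ of degree $n^2$ such that $n\in\Theta$ and $n\,\nu(g_\ell)$ is a square in $\QQ_\ell$ for every odd prime $\ell$ dividing $c$. The curve to be replaced can then be prescribed.
\end{thm}

For $\ell\nmid n$, the last condition says that $n$ is a square modulo $\ell$. As translations act transitively on $\cC$, we take $I=\{0\}$. We first compute the local groups.

\begin{lem}\label{groups}
For $\ell$ odd, $\nu(G_\ell)$ is the group of unit classes if $\ell\nmid c$, and is trivial if $\ell\mid c$. Moreover $\nu(G_2)=\Theta$.
\end{lem}

\begin{proof}
By Lemma \ref{lattice}, $R^\perp=\pi(H)\oplus\ZZ A_0$. Let $\ell$ be odd. This lattice is unimodular at $\ell$, so $\nu(G_\ell)$ consists of unit classes. If $x\in\NS(B)$ and $\ell\nmid x^2$, the reflections in the vectors $a\pi(x)+bA_0$ give all of them.

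Suppose that $\ell\mid c$, and let $g\in G_\ell$. Then $g(A_0)=\pi(x)+bA_0$ with $x\in\NS(B)_\ell$, so $b\equiv\pm1\bmod\ell$. Using $s_{A_0}$ we may assume that $b\equiv-1$. The reflection in $A_0-g(A_0)$ has spinor norm $2-2b$, a square unit, and it exchanges $A_0$ and $g(A_0)$. We are reduced to an isometry $g$ of $H_\ell$ which is trivial on $T_B$. The image of $g-1$ lies in $\NS(B)_\ell$. Modulo $\ell$, the space $\NS(B)$ is isotropic, hence contained in $T_B$. So $g$ is unipotent modulo $\ell$ and $g^{\ell^j}$ tends to $1$. As $\nu$ is continuous and $\ell$ is odd, $\nu(g)=1$.

Let $\ell=2$. For $x\in\NS(B)_2$ and $\beta$ odd, the reflection in $\beta A_0-\pi(x)$ lies in $G_2$ and has spinor norm $1-x^2$ modulo $8$. Let $g\in G_2$. Since $\sum A_p\in2\Lambda$, we have $g(A_0)=2\pi(x)+bA_0$ with $b$ odd, and we may assume that $b\equiv-1\bmod4$. Then $\frac12(A_0-g(A_0))$ is a vector of the preceding form. After composing with its reflection, we may assume that $g(A_0)=A_0$.

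By Lemma \ref{lattice}, the elements of $G_2$ fixing $A_0$ correspond to the isometries of $H_2$ which are trivial on $T_B$ and are induced modulo $2$ by a linear automorphism of $B[2]$. These are the admissible ones, that is, the rotations of $H_2$ trivial on $T_B$. A rotation of the even unimodular lattice $H_2$ is the conjugation by a unit of its even Clifford algebra, and its spinor norm is the norm of that unit. The centralizer of $T_B$ in this algebra is $\mathcal O_2$, because $\NS(B)=T_B^\perp$ is primitive. Conversely, as $\rho(B)\leq3$, every unit of $\mathcal O_2$ defines a rotation. The spinor norms obtained are thus the odd norms from $\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The condition is sufficient by \eqref{unit}, Lemma \ref{groups} and Proposition \ref{approx}. Conversely, let $\cC'\supset R$ have Abelian surface $B'$. Take the origin of $B'$ at the sixteenth curve and identify $\Lambda'$ with $\Lambda$. Proposition \ref{eleven} gives $f$ and $n$ for which $\Phi$ is trivial on $T_X$. It also permutes $R$, so it restricts to some $\gamma\in O(V)$. By \eqref{local}, $g_\ell\gamma\in G_\ell$ for all $\ell$. By \eqref{unit} and Lemma \ref{groups}, $n\,\nu(\gamma)$ has even valuation at every prime. After changing the sign of $n$ if needed, $\nu(\gamma)=n$. Hence $n\,\nu(g_\ell)\in\nu(G_\ell)$ for all $\ell$, which gives the stated condition.
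\end{proof}

\begin{proof}[Proof of Theorem \ref{sqfree}]
The discriminant of an even lattice of rank $2$ is odd or divisible by $4$, so here it is odd. Then $\NS(B)_2$ is unimodular, and some $x\in\NS(B)$ has $x^2\equiv6\bmod8$. By Lemma \ref{kinds}, there is an isometric isogeny $B\to B'$ of odd degree $n^2$. Since $3\in\Theta$, one of $\pm n$ lies in $\Theta$. No odd prime divides $c$, so Theorem \ref{one} applies.
\end{proof}

\section{A Nikulin configuration for the dual Abelian surface}\label{s4}

\subsection{Six rational curves}\label{sixcurves}

Let $B$ be doubly even, let $M$ be an ample class of smallest square, and put $a=M^2$ and $L=\pi(M)$. On an Abelian surface, a class of positive square is ample up to sign. So no class in $\NS(B)$ has square strictly between $0$ and $a$. Applying this to $M-z$, we get
\begin{equation}\label{isot}
zM\geq a/2\qquad\text{for all }z\in\NS(B)\text{ with }z^2=0,\ zM>0.
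\end{equation}
Let $Z$ be the set of $z\in\NS(B)$ with $z^2=0$ and $zM=2$. If $z\in Z$, then $a=4$ and $Z=\{z,M-z\}$. Indeed, the products of an element of $Z$ with $z$ and $M-z$ are even, non-negative and of sum $2$, so one of them vanishes.

The span of $M$ and $Z$ in $H/2H$ thus has dimension at most $2$. Its orthogonal space has dimension at least $4$ and cannot be isotropic. We can therefore choose $\theta\in H$ with
\[
\theta^2\equiv2\bmod4,\qquad\theta M\equiv0\bmod 2,\qquad\theta z\equiv0\bmod2\ \text{ for }z\in Z.
\]
Let $I$ be a quadric of class $\theta$ with six points. The curves $A_p$, $p\in I$, are the curves $A_1,\dots,A_6$ of Theorem \ref{six}.

The sign $\e$ is determined by $a+2\e\equiv6\bmod8$. By Gauss's theorem, $a+2\e-3$ is a sum of three odd squares. So there are odd $m_p>0$ with $\sum_Im_p^2=a+2\e$. Fix any such integers and put
\[
v=L-\sum_{p\in I}m_pA_p,\qquad P=\pi(H)\oplus\bigoplus_{p\in I}\ZZ A_p .
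\]
Then $v^2=-4\e$, and all products in $P$ are even. Hence
\[
\sigma(u)=\e s_v(u)=\e u+\tfrac12(uv)v
\]
is an involutive Hodge isometry of $P$. We set $A_p'=\sigma(A_p)=\e A_p+m_pv$ for $p\in I$, and $A'_p=A_p$ for $p\notin I$. These are sixteen orthogonal roots. They are effective, since $A'_pL>0$ for $p\in I$. Finally let
\[
L'=\sigma(L)=\e L+av,\qquad h=L+L'=(a+1+\e)L-a\sum_{p\in I}m_pA_p .
\]

\begin{prop}\label{nef}
The class $L'$ is nef and big, and the roots orthogonal to it are the $\pm A'_p$. Consequently $\hat\cC=\{A_p'\mid p\in B[2]\}$ is a Nikulin configuration.
\end{prop}

The proof rests on the following estimate.

\begin{lem}\label{key}
Let $u=\pi(y)-\sum_In_pA_p\in P$, with $y\in\NS(B)$ and $yM>0$. Suppose that $\kappa=-u^2/2$ is $1$, $2$ or $3$, and that $y\theta$ is odd if $\kappa=3$. Then either $uh>0$, or $u=v$ and $uh=0$.
\end{lem}

\begin{proof}
Put $b=yM$. As $y^2=\sum n_p^2-\kappa$ is divisible by $4$, it is non-negative. Assume that $uh\leq0$, that is,
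\begin{equation}\label{ineq}
(a+1+\e)b\leq a\sum m_pn_p .
\end{equation}

Suppose that $y^2=0$. Then $\kappa$ of the $n_p$ equal $\pm1$ and the others vanish. An odd integer $m>0$ satisfies $m\leq1+\frac14(m^2-1)$. With \eqref{isot} and \eqref{ineq}, this gives
\[
\frac{a+1+\e}2\leq\sum m_pn_p\leq\kappa+\frac{a+2\e-6}4 ,
\]
so $a+8\leq4\kappa$. Hence $a=4$ and $\kappa=3$, and equality forces $b=2$. But then $y\in Z$ and $y\theta$ is even, a contradiction.

Thus $y^2\geq a$. The Hodge index theorem gives $b^2\geq ay^2$, so $b\geq a$. For either value of $\e$, the Cauchy--Schwarz inequality and \eqref{ineq} yield
\begin{equation}\label{cs}
(a+2)b^2\leq a^2(y^2+\kappa),
\end{equation}
with equality only if $\e=1$ and $(n_p)$ is a positive multiple of $(m_p)$. It follows that $2b^2\leq\kappa a^2$ and that $b^2/a-1\leq y^2\leq b^2/a$. For $z=y-M$ we obtain
\[
0\leq zM<\frac a2,\qquad\frac{(zM)^2}a-1\leq z^2\leq\frac{(zM)^2}a .
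\]
So $-1\leq z^2<a$, whence $z^2=0$. By \eqref{isot} we have $zM=0$, and therefore $y=M$. Now $\kappa\geq2$, and $\kappa\neq3$ because $M\theta$ is even. So \eqref{cs} is an equality, $\e=1$ and $\sum n_p^2=\sum m_p^2$. Hence $u=v$, and $vh=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nef}]
The roots orthogonal to $L$ are the $\pm A_p$. The product $A_pL'$ is positive for $p\in I$ and zero otherwise. For the first assertion it is thus enough to show that a root $\delta$ with $\delta L>0\geq\delta L'$ is one of the $A'_p$.

Write $\delta=\frac12(\pi(y)-\sum n_pA_p)$, and let $S$ be the quadric on which $n_p$ is odd. The projection $\bar\delta$ of $\delta$ to $P\otimes\QQ$ is non-zero and orthogonal to a point of the segment $[L,L']$. It has negative square, which means that $j=\sum_{p\notin I}n_p^2\leq3$.

If $j=0$, then $S\subset I$. By Lemma \ref{lattice} b), $S$ is empty or equal to $I$, and the second case is excluded by $4\mid y^2$. So $\delta\in P$. We put $u=\delta$ and $\kappa=1$.

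If $j>0$, we put $u=2\bar\delta\in P$ and $\kappa=-u^2/2=4-j$. Here $\#(S\setminus I)=j$, and Lemma \ref{lattice} c) gives
\begin{equation}\label{parity}
\#(S\cap I)\equiv\kappa\bmod4,\qquad y\theta\equiv\kappa\bmod2 .
\end{equation}
If $\kappa=2$, then $S$ does not contain $I$, since $S\setminus I$ is not a quadric. In that case $u\neq v$, the quadric $S$ is a plane, and so $y\notin2H$.

In all cases Lemma \ref{key} gives $uh>0$. Consider $u^*=-\sigma(u)$, and let $\pi(y^*)$ be its component in $\pi(H)$. We have $u^*h=-uh<0$ and $u^*L=-uL'\geq0$. If $\kappa=3$, then $y^*\theta$ is odd, because $y^*\equiv y$ modulo $2H+\ZZ M$. Lemma \ref{key} applied to $u^*$ therefore forces $y^*M=0$. As $(y^*)^2\geq-3$ is divisible by $4$, we get $y^*=0$.

So $u$ is a sum of $\kappa$ classes $\pm A'_p$ with $p\in I$. If $j>0$, this implies $y\equiv\kappa M\bmod2H$. By \eqref{parity} we then have $\kappa=2$ and $y\in2H$, which we have excluded. Hence $j=0$ and $\delta=A'_p$ for some $p\in I$.

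Finally, each component of an effective divisor of class $A'_p$ is a $(-2)$-curve orthogonal to $L'$, so its class is some $A'_q$. These classes are linearly independent, so the divisor is a $(-2)$-curve.
\end{proof}

\subsection{The Abelian surface of the new configuration}

\begin{proof}[End of the proof of Theorem \ref{six}]
Let $B'$ be the Abelian surface of $\hat\cC$. The lattice $\sigma\pi(H)$ is contained in $\hat\cC^\perp=\pi'(H')$ and has the same rank and discriminant. So $\phi=\pi'^{-1}\sigma\pi$ is a Hodge isometry from $H$ onto $H'$.

Put $\eta=M+\theta$. Then $\eta^2\equiv2\bmod4$, the product $\eta\theta$ is even, and $v\equiv\pi(\eta)$ modulo $2\Lambda$. Let $y\in H$, and let $S\subset B[2]$ be a quadric of class $y+(y\eta)\eta$. By Lemma \ref{lattice} we have $\#(S\cap I)\equiv y\theta\bmod 2$, so modulo $2\Lambda$
\[
\sum_{p\in S}A'_p\equiv\sum_{p\in S}A_p+(y\theta)v\equiv\pi\big(y+(yM)\eta\big)\equiv\sigma\pi(y).
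\]
Identify $B[2]$ with $B'[2]$ through $p\mapsto A'_p$. The congruence says that $S$ is a quadric of class $\phi(y)$ in $B'[2]$. For $y=0$, it shows that the identification preserves affine hyperplanes, and so is affine. For general $y$, it then shows that $\phi$ is identified modulo $2$ with the reflection $y\mapsto y+(y\eta)\eta$.

Thus $\phi$ is not admissible, and its composite with $H^2(\hat B,\ZZ)\simeq H$ is admissible. By Lemma \ref{shioda}, $B'\simeq\hat B$.
\end{proof}

For the first values of $M^2$ the data are as follows:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$M^2$ & $4$ & $8$ & $12$ & $16$\\ \hline
$\e$ & $1$ & $-1$ & $1$ & $-1$\\ \hline
$(m_1,\dots,m_6)$ & $(1,\dots,1)$ & $(1,\dots,1)$ & $(3,1,\dots,1)$ & $(3,1,\dots,1)$\\ \hline
\end{tabular}
\end{center}
For instance, when $M^2=4$, each new curve is $L$ minus five of $A_1,\dots,A_6$.

\subsection{The distance between two Kummer structures}

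\begin{proof}[End of the proof of Theorem \ref{main}]
An isomorphism of the Kummer surfaces gives a Hodge isometry $\psi:T_{B'}\to T_B$. Suppose that there is no isometric isogeny $B\to B'$ of odd degree. Then $d(B,B')\geq6$ by Proposition \ref{eleven}. No extension of $\psi$ is admissible, so $B$ is doubly even by Lemma \ref{kinds}.

Composing an extension of $\psi$ with Poincar\'e duality, on either side, makes it admissible. So there are isometric isogenies of odd degree from $B$ to the dual of $B'$, and from $\hat B$ to $B'$. Apply part a) to $\hat B$ and to fourteen curves of $\hat\cC$ which include the ten curves of $\cC\cap\hat\cC$. We get $d(B,B')\leq6$. This proves b).

Suppose that $\rho(B)$ is odd, and let $f:B\to B'$ be any isogeny. The Hodge endomorphism $f^*\psi^{-1}$ of $T_B\otimes\QQ$ multiplies the form by $\deg f$. As the rank is odd, $\deg f$ is a square $n^2$, and the isometry $\frac1nf^*\psi^{-1}$ has an eigenvalue $\pm1$. The Hodge structure $T_B\otimes\QQ$ is irreducible, so this isometry is $\pm1$ and $f$ is isometric. If $\rho(B)=4$, then $B\simeq B'$ by \cite{SM}.

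The value $0$ is trivial and the value $1$ occurs by \cite{RS1}. The values $2$ and $6$ occur by the next corollary.
\end{proof}

\begin{cor}
a) Suppose that $B$ is doubly even and that the only Hodge isometries of $T_B$ are $\pm1$ (the latter holds whenever $\rho(B)$ is odd). Then $d(B,\hat B)=6$, and $d(B,B')=6$ for exactly half of the Kummer structures $B'$.

b) Suppose that $\NS(B)=\ZZ M$, where $M^2/2$ is odd and has $s$ distinct prime factors. Then $d(B,B')=2$ for at least $2^s-2$ of the $2^s$ Kummer structures $B'$.
\end{cor}

\begin{proof}
a) For each $B'$, the isometry $\psi$ is unique up to sign. By Lemma \ref{kinds}, either all extensions of $\pm\psi$ are admissible, or none is. Replacing $B'$ by its dual exchanges these two cases.

b) The number of Kummer structures is $2^s$ by \cite{HLOY} and \cite[Example 4.16]{Orl}. As $B$ is not doubly even, they all satisfy $d(B,B')\leq2$. The orthogonal complement in $\NS(X)$ of fifteen curves of $\cC$ has rank $2$, so it contains at most two $(-2)$-curves. Since translations act transitively on $\cC$, at most one $B'$ has $d(B,B')=1$.
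\end{proof}

\section{The intersection of the two rational curves when $M^2=k(k+1)$}\label{s5}

We now prove Theorem \ref{trans}. After a translation, the two curves are $A_0$ and $A_0'=2L-(2k+1)A_0$. We write $\Sigma=\sum A_p$.

\subsection{Reduction to a cover of degree $16$}

Take an irreducible fine moduli space of these polarized Abelian surfaces, with a level structure. Consider the condition that $|2L-(2k+1)A_0|$ consists of one divisor and that this divisor cuts $4k+2$ distinct points on $A_0$. It is Zariski open. So it suffices to find one surface of Picard number $1$ for which $A_0$ and $A_0'$ are transverse.

Let $\NS(B)=\ZZ M$, and let $\bar X$ be obtained from $X$ by contracting the $A_p$ with $p\neq0$. Multiplication by $2$ on $B$ induces a finite map $\mu:X\to\bar X$ of degree $16$, \'etale over the smooth locus, with $\mu^*L=4L$ and $\mu^*A_0=\Sigma$. Thus $\mu^*A_0'$ is a disjoint union of sixteen $(-2)$-curves $\Gamma_j$, of total class $8L-(2k+1)\Sigma$. We must show that each $\Gamma_j$ is transverse to each $A_p$.

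The divisor $A_0+A_0'$ is positive on both its components, and a curve disjoint from it is orthogonal to $L$. It is therefore ample on $\bar X$, and $\Sigma+\sum\Gamma_j$ is ample on $X$.

\subsection{Specialization to a product of elliptic curves}

Write $2k+1=4e-\e$ with $e\geq1$ and $\e=\pm1$. Let $\varphi:E\to E'$ be a cyclic isogeny of degree $e$ between elliptic curves. In $B_0=E\times E'$, let $Z_1=E\times\{0\}$ and let $Z_2$ be the graph of $\varphi$. Their classes satisfy $z_1z_2=e$. The class
\[
M_0=z_2+(2e-\e)z_1
\]
is ample, of square $2e(2e-\e)=k(k+1)$. It is primitive, because its component in $\mathrm{Hom}(E,E')$ is $\pm\varphi$.

For $p\in B_0[2]$, the curve $Z_i+p$ gives on $X_0=\Km(B_0)$ a $(-2)$-curve $C_{i,p}$, of class $\frac12(\pi(z_i)-\sum_{q\in p+Z_i[2]}A_q)$. Let $J_p=\{p\}$ if $\e=1$, and $J_p=(p+Z_2[2])\setminus\{p\}$ if $\e=-1$. Put
\[
D_p=C_{1,p}+A_p,\qquad D'_p=C_{2,p}+\sum_{q\in J_p}A_q .
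\]
These divisors have square $-2$ and negative definite support, so they satisfy $h^0=1$ and $h^1=h^2=0$.

\begin{lem}\label{count}
For all $p,q$, there are $D_pD'_q$ points at which $D_p$ and $D'_q$ are smooth and meet transversally.
\end{lem}

\begin{proof}
The elliptic curves $Z_1+p$ and $Z_2+q$ have distinct tangent directions. So the union of $C_{1,p}$, $C_{2,q}$ and all the $A_r$ has simple normal crossings. If $p\notin J_q$, the two divisors have no common component and the claim follows. If $p\in J_q$, then $C_{1,p}A_p=1$ and $A_pD'_q=-1$, so that
\[
D_pD'_q=C_{1,p}(D'_q-A_p).
\]
The right-hand side counts transverse intersection points, and none of them lies on $A_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Summing over $B_0[2]$ gives
\[
\sum D_p=8\pi(z_1)-\Sigma,\qquad\sum D'_p=8\pi(z_2)-\e\Sigma .
\]
Let $h$ be the sum of these two divisors. Then $hA_p=2(1+\e)$ and $hC_{i,p}=8e-4(1+\e)$. These numbers are non-negative and not both zero, so $h$ is nef and big.

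Let $w$ be the product of the reflections in the four disjoint curves $C_{1,p}$. It is an involution, with
\[
w(A_p)=D_p,\qquad w(\pi(y))=\pi(y)+(yz_1)\big(2\pi(z_1)-\tfrac12\Sigma\big).
\]
Since $M_0z_1=e$, we obtain
\begin{equation}\label{w}
w\big(8\pi(M_0)-(2k+1)\Sigma\big)=\sum D'_p .
\end{equation}
The translations by $B_0[2]$ commute with $w$, fix $\pi(H)$ and permute the $D'_p$ transitively. By \eqref{w}, each $w(D'_p)$ therefore lies in the rational span of $\pi(M_0)$ and the $A_q$.

Let $(B_s,M_s)$ be the universal deformation of $(B_0,M_0)$ over a small ball, and let $\omega_s$ be the period of $\Km(B_s)$. As $w$ fixes $\omega_0$, the local Torelli theorem gives a deformation $Y_s$ of $X_0$ with periods $w(\omega_s)$. The classes of $D_p$ and $D'_p$ remain algebraic on $Y_s$. Their higher cohomology vanishes, so the divisors themselves deform, to $D_{p,s}$ and $D'_{p,s}$. Moreover $3h$ is base point free on $X_0$ and has no higher cohomology \cite[Chapter 2]{Huy}, so $h$ is nef on $Y_s$ for $s$ small.

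Take $s$ small with $\NS(B_s)=\ZZ M_s$. The Hodge isometry
\[
w:H^2(\Km(B_s),\ZZ)\to H^2(Y_s,\ZZ)
\]
sends the ample class $\Sigma+\sum\Gamma_j$ to the nef class $h$. No root of $Y_s$ is then orthogonal to $h$, so $h$ is ample, and $w$ is induced by an isomorphism $\Km(B_s)\simeq Y_s$. Under this isomorphism $D_{p,s}=A_p$ and $\sum D'_{q,s}=\sum\Gamma_j$, since these divisors do not move in their linear systems. Each $\Gamma_j$ is thus one of the $D'_{q,s}$.

The transverse points of Lemma \ref{count} persist for $s$ small, and they account for the whole intersection number $D_{p,s}D'_{q,s}$. Hence every $\Gamma_j$ is transverse to every $A_p$.
\end{proof}

\begin{rem}
Combined with \cite[Section 4]{RS1}, Theorem \ref{trans} shows that for general $B$ the hyperelliptic curve on $B$ lying over $A_0'$ has geometric genus exactly $2k$, and that its point of multiplicity $4k+2$ is ordinary. It also shows that the bi-double cover attached to the two configurations is smooth. Our argument does not settle transversality for the further curves constructed in \cite{RS2}.
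\end{rem}

\end{document}
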